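\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\op}{\operatorname}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\GL}{\op{GL}}
\newcommand{\SL}{\op{SL}}
\newcommand{\End}{\op{End}}
\newcommand{\Stab}{\op{Stab}}
\newcommand{\tr}{\op{tr}}
\newcommand{\ad}{\op{ad}}
\newcommand{\catq}{/\!/}

\title{Why the Luna stratification of $W^r \catq G$ is intrinsic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a representation of a reductive group $G$ over an algebraically
closed field of characteristic zero. Kuttler and Reichstein proved that
the automorphisms of $W^r \catq G$ permute the Luna strata if
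$r \ge 2 \dim(W)$, if $W$ is orthogonal and $r \ge \dim(W) + 1$, or if
$W$ is the adjoint representation and $r \ge 3$. We give a short proof
which handles the three cases together and starts from the basic properties
of the strata. It rests on the fact that a function of degree at least two
in one of its arguments has zero differential where that argument vanishes.
The same method shows that $r \ge \dim(W) + 2$ suffices for every $W$.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero.
Let $G$ be a reductive group over $k$, not necessarily connected, let $V$ be
a finite-dimensional representation of $G$, and let
$\pi \colon V \to X = V \catq G$ be the categorical quotient.
For a subgroup $H \subset G$ put
\[ V^{\langle H \rangle} = \{ v \in V \mid
\text{$G \cdot v$ is closed and $\Stab(v) = H$} \}
\quad \text{and} \quad X^{(H)} = \pi(V^{\langle H \rangle}) \, . \]
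If these sets are non-empty, $H$ is called a \emph{stabilizer subgroup}
for $V$, and $X^{(H)}$ is called a \emph{Luna stratum}. The strata form
a partition of $X$, indexed by the conjugacy classes of stabilizer subgroups.

We use two terms from Kuttler and Reichstein~\cite{kr}. The stratification
is \emph{intrinsic} if the automorphisms of the variety $X$ permute
the strata. A stratum $S$ is \emph{singular along its boundary} if
$S$ is the whole smooth locus of its closure $\overline{S}$.
The aim of this note is to give a simple proof of their main
theorem on reductive groups \cite[Theorem 1.2]{kr}, together with the
statement about singularities which they obtain in the course of proving it.

\begin{thm}[Kuttler--Reichstein] \label{thm.main}
Let $W$ be a finite-dimensional representation of a reductive group $G$.
Assume one of the following:

\smallskip
{\rm (a)} $r \ge 2 \dim(W)$;

\smallskip
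{\rm (b)} $W$ carries a non-degenerate $G$-invariant quadratic form, and
$r \ge \dim(W) + 1$;

\smallskip
{\rm (c)} $W$ is the adjoint representation $\fg$, and $r \ge 3$.

\smallskip
\noindent
Then each Luna stratum of $W^r \catq G$ is singular along its boundary,
and the stratification is intrinsic.
\end{thm}

For the open stratum, results of this kind go back to Le Bruyn and
Procesi~\cite{lbp} (tuples of matrices) and Richardson~\cite{richardson}
(tuples in a Lie algebra). The proof in~\cite{kr} reduces to the open
stratum by normalizing the closures of the strata. This requires families of
representations that are closed under passage from $(G, V)$
to $(N_G(H), V^H)$. The slice representations in each family are then shown
not to be coregular, with the help of the Luna--Richardson theorem,
the Hilbert--Mumford criterion and a linearization theorem of Bass and
Haboush; part (c) also needs theorems of Popov, Richardson and Vinberg
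on points in general position.

A second approach is due to Schwarz~\cite{schwarz-vf}. He shows that
the stratification is intrinsic whenever all vector fields on $X$ lift
to invariant vector fields on $V$, and then applies his lifting theorems
from~\cite{schwarz-lift} and~\cite{schwarz-do}. This covers many
representations that we do not consider, such as $\fg^2$ for $G$ simple of
rank at least two. We also mention Arzhantsev~\cite{arzhantsev}, who uses
Cox rings to show that certain strata with $N_G(H)/H$ commutative are
singular along their boundary.

Like Kuttler and Reichstein, we recognize the strata by their singularities,
and we borrow from them the idea of splitting a representation into two
summands and scaling one of them. However, we apply this idea directly to
the closure $Y$ of a stratum. Write $V = U \oplus M$, with $U$ large enough to
have the same stabilizer subgroups as $V$. An invariant of degree at least two
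in $M$ has zero differential along $U$. Consequently it is not needed as a local
coordinate at any smooth point of $Y$ lying in $\pi(U)$. At a boundary point, on the
other hand, the invariants of degrees zero and one turn out not to be enough.
No normalizations, slice representations or lifting theorems appear, and the
group $G$ stays the same throughout. The slice theorem enters only through
the standard properties of the strata listed in Section~\ref{sect.luna},
on which the earlier proofs also rely.

One more paragraph improves the bound in part (a) when $\dim(W) \ge 3$.

\begin{thm} \label{thm.sharp}
Both conclusions of Theorem~\ref{thm.main} hold for every $W$ if
$r \ge \dim(W) + 2$.
\end{thm}

Schwarz~\cite[Section 2]{schwarz-vf} showed that the stratification is
intrinsic in this range, assuming that $G^0$ acts on $W$ with determinant
one. As he observes, the bound cannot be lowered: for $n \ge 2$ the quotient
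$(k^n)^{n+1} \catq \SL_n$ is an affine space in which the origin is a stratum.

The paper~\cite{kr} contains two further theorems, which we do not reprove.
One concerns finite groups. The other concerns individual strata for tuples
of matrices, and uses Theorem~\ref{thm.main}(c) as an input.

\section{Stabilizer subgroups}

This section contains the facts that we quote, followed by three simple lemmas.

\subsection{The Luna strata} \label{sect.luna}
Let $H$ be a stabilizer subgroup for $V$. For the first three statements
below see~\cite{luna}, \cite[Section 6.9]{pv}
and~\cite[Section I.5]{schwarz-lift}. The fourth follows from Matsushima's
theorem and~\cite[Lemma 1.1]{lr}.

\smallskip
(L1) The strata are smooth, locally closed and finite in number.

\smallskip
(L2) $V^{\langle H \rangle}$ is open in $V^H$, and
$\pi \colon V^{\langle H \rangle} \to X^{(H)}$ is a principal
$N_G(H)/H$-bundle. In particular, $X^{(H)}$ is irreducible, and
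this map is surjective on tangent spaces.

\smallskip
(L3) The closure of $X^{(H)}$ is $\pi(V^H)$. It is the union of
the strata $X^{(K)}$ with $K \supset H$.

\smallskip
(L4) $H$ and its centralizer $Z_G(H)$ are reductive.

\smallskip
An algebraic subgroup of $G$ is never conjugate to a proper subgroup of
itself. Hence (L3) gives
\begin{equation} \label{e.boundary}
\overline{X^{(H)}} \setminus X^{(H)} =
\bigcup_{K \supsetneq H} X^{(K)} = \bigcup_{K \supsetneq H} \pi(V^K) \, ,
\end{equation}
where $K$ runs over stabilizer subgroups.

The following observation is \cite[Lemma 4.1]{kr}. We include a proof.

\begin{lem} \label{lem.intrinsic}
If each stratum of $X$ is singular along its boundary, then the
stratification is intrinsic.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the smallest collection of closed subvarieties of $X$
which contains $X$ and, with each member, the irreducible components of its
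singular locus. By the hypothesis and~\eqref{e.boundary}, every member
of $\mathcal C$ is the closure of a stratum. Conversely, given a stratum $T$,
let $\overline{S}$ be a minimal member of $\mathcal C$ containing $T$, where $S$ is
a stratum. If $T \ne S$, then $T$ lies in a component of the singular locus
of $\overline{S}$, contrary to minimality. So the strata are exactly the smooth
loci of the members of $\mathcal C$, and these are permuted by any automorphism.
\end{proof}

\subsection{Covariants}
A \emph{covariant} is a $G$-equivariant polynomial map between two
representations. Both parts of the next lemma are well known.

\begin{lem} \label{lem.covariant}
Let $U$ and $M$ be representations of $G$, and let $H \subset G$ be a subgroup.

\smallskip
{\rm (a)} If a covariant $\phi \colon U \to M$ takes $u \in U^H$ into
$M^{\langle H \rangle}$, then $u \in U^{\langle H \rangle}$.

\smallskip
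{\rm (b)} If $u \in U^{\langle H \rangle}$ and $w \in M^H$, then
$\phi(u) = w$ for some covariant $\phi \colon U \to M$.
\end{lem}

\begin{proof}
(a) We have $H \subset \Stab(u) \subset \Stab(\phi(u)) = H$. Each orbit in the
closure of $G \cdot u$ maps onto the closed orbit $G \cdot \phi(u)$, so it has
dimension at least $\dim(G/H) = \dim (G \cdot u)$. Hence $G \cdot u$ is closed.

\smallskip
(b) The equivariant map $gu \mapsto gw$ on $G \cdot u \simeq G/H$ is an element of
$(k[G \cdot u] \otimes M)^G$. It lifts to $(k[U] \otimes M)^G$, because
$G \cdot u$ is closed and $G$ is reductive.
\end{proof}

\subsection{Reducing the number of copies}
Part (a) of the following lemma is close to \cite[Lemma 3.8]{kr}. Part (b)
adapts the classical proof that a semisimple Lie algebra has two generators;
cf.~\cite{kuranishi}.

\begin{lem} \label{lem.copies}
Let $H$ be a stabilizer subgroup for $W^r$.

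\smallskip
{\rm (a)} Every $s$-tuple whose components span $W^H$ lies in
$(W^s)^{\langle H \rangle}$. In particular, $H$ is a stabilizer subgroup
for $W^s$ whenever $s \ge \dim(W)$.

\smallskip
{\rm (b)} If $W = \fg$, then $H$ is a stabilizer subgroup for $W^s$
whenever $s \ge 2$.
\end{lem}

\begin{proof}
Fix $v = (v_1, \dots, v_r) \in (W^r)^{\langle H \rangle}$.
By Lemma~\ref{lem.covariant}(a), an $H$-fixed point $u \in W^s$ lies in
$(W^s)^{\langle H \rangle}$ as soon as some covariant takes $u$ to $v$.

\smallskip
(a) The $v_i$ are linear combinations of the components of the given tuple,
so there is a linear covariant of this kind.

\smallskip
(b) Choose a faithful representation $G \subset \GL(E)$, so that
$\fg \subset \End(E)$. Since $\fg^H$ is the Lie algebra of the reductive
group $Z_G(H)$, it has a root decomposition
\[ \fg^H = \ft \oplus \bigoplus_{\alpha} k e_{\alpha} \, , \]
where $\ft$ is the Lie algebra of a maximal torus of $Z_G(H)$.
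Pick $a \in \ft$ at which distinct weights of $\ft$ in $E$ take distinct
values, and put $b = \sum_{\alpha} e_{\alpha}$. Let $R \subset \End(E)$ be
the associative algebra generated by $1$, $a$ and $b$. By interpolation,
every element of $\ft$ is a polynomial in $a$. Thus $R$ contains $\ft$ and is
stable under $\ad(\ft)$, so it contains the weight components $e_{\alpha}$
of $b$. Hence $\fg^H \subset R$, and $v_i = P_i(a, b)$ for some
non-commutative polynomials $P_i$. The covariant
\[ \fg^s \to \End(E)^r \, , \quad
(y_1, \dots, y_s) \mapsto (P_1(y_1, y_2), \dots, P_r(y_1, y_2)) \]
takes $u = (a, b, 0, \dots, 0)$ to $v$.
\end{proof}

\section{Smooth points in the closure of a stratum}

In this section $V = U \oplus M$ is a direct sum of two representations,
$H \subset K$ are stabilizer subgroups for $V$, and
\[ Y = \overline{X^{(H)}} = \pi(U^H \times M^H) \, . \]
We write $p \colon M \to M^K$ for the $K$-equivariant projection.
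All three parts of Theorem~\ref{thm.main} will follow from the next statement.

\begin{prop} \label{prop.key}
Suppose that $H$ and $K$ are stabilizer subgroups for $U$, and that $Y$ is
smooth at some point of $X^{(K)}$. Then
\[ f(w) = f(p(w)) \quad \text{for all $f \in k[M]^G$ and all $w \in M^H$.} \]
\end{prop}

\subsection{Invariants of degree at least two}
The coordinate ring $B = k[Y]$ consists of the restrictions of
the $G$-invariant polynomials on $V$ to $U^H \times M^H$. Scaling $M$ commutes
with $G$, so $B = \bigoplus_{j \ge 0} B_j$ is graded by the degree in $M$.
If $x = \pi(u, 0)$ with $u \in U^H$, then the maximal ideal $\fm_x \subset B$
contains every $B_j$ with $j \ge 1$, and is therefore homogeneous.

\begin{lem} \label{lem.square}
Suppose that $H$ is a stabilizer subgroup for $U$, and that $Y$ is smooth at
$x = \pi(u, 0)$, where $u \in U^H$. Then $B_j \subset \fm_x^2$ for all $j \ge 2$.
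\end{lem}

\begin{proof}
Let $f \in B_j$ with $j \ge 2$. As a polynomial on $U^H \times M^H$, it has zero
differential at each point of $U^H \times \{ 0 \}$. The set
$U^{\langle H \rangle} \times \{ 0 \}$ lies in $V^{\langle H \rangle}$, where
$\pi \colon V^H \to Y$ is surjective on tangent spaces by (L2).
So the $1$-form $df$ on the smooth locus of $Y$ vanishes at each point of
$\pi(U^{\langle H \rangle} \times \{ 0 \})$. The point $x$ lies in the closure
of this set, because $U^{\langle H \rangle}$ is dense in $U^H$.
On the smooth locus $df$ is a section of a vector bundle, so its zero set
is closed there. Hence $df$ vanishes at $x$. Since $f(x) = 0$, this means that
$f \in \fm_x^2$.
\end{proof}

\begin{example}
Let $G = \{ \pm 1 \}$ act by scalars on $U \oplus M = k \oplus k$, with
coordinates $y$ and $z$, and let $H = \{ 1 \}$. Then $Y$ is the quadratic cone
with $B = k[y^2, yz, z^2]$. The element $z^2 \in B_2$ does not lie in the square
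of the maximal ideal of the vertex, so the lemma detects the singularity there.
\end{example}

\begin{lem} \label{lem.projection}
Let $x = \pi(u, 0)$, where $u \in U^K$. If $B_j \subset \fm_x^2$ for all
$j \ge 2$, then $\pi(u, w) = \pi(u, p(w))$ for all $w \in M^H$.
\end{lem}

\begin{proof}
We show that $f(u, w) = f(u, p(w))$ for $f \in B_j$, by induction on $j$.
The case $j = 0$ is clear. If $j = 1$, then $f$ is the restriction of
some $F \in k[V]^G$ which is linear in $M$. As $K$ fixes $u$, the linear form
$F(u, \cdot)$ on $M$ is $K$-invariant, and so it is unchanged by composition with $p$.

If $j \ge 2$, then $f$ is a sum of products $gh$ of homogeneous elements
of $\fm_x$ whose degrees add up to $j$. If both degrees are positive, the
induction hypothesis applies to $g$ and $h$. If, say, $g$ has degree zero,
then $g(u, w) = g(u, p(w)) = g(u, 0) = 0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.key}}
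The points $v \in V^K$ such that $Y$ is smooth at $\pi(v)$ form a non-empty open
subset of $V^K$. It meets the non-empty open subset
$U^{\langle K \rangle} \times M^K$, say at $(u, w_0)$. By
Lemma~\ref{lem.covariant}(b) there is a covariant $\phi \colon U \to M$ with
$\phi(u) = w_0$. The triangular substitution
\[ (y, z) \mapsto (y, z - \phi(y)) \]
is a $G$-equivariant automorphism of $U \oplus M$. (Substitutions of this type
were used for tuples of matrices in~\cite{reichstein}.) It induces
an automorphism of $X$ which preserves $Y$ and takes $\pi(u, w_0)$ to $\pi(u, 0)$.
Thus $Y$ is smooth at $\pi(u, 0)$. By Lemmas~\ref{lem.square}
and~\ref{lem.projection}, $\pi(u, w) = \pi(u, p(w))$ for all $w \in M^H$.
Now evaluate $f \in k[M]^G \subset k[V]^G$ on both sides.
\qed

\begin{remark}
Take $H = \{ e \}$ and $K = G$. We find that if $U$ contains a closed free orbit
and $(U \oplus M) \catq G$ is smooth, then every invariant of $M$ factors through
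$M^G$. This special case is \cite[Proposition 5.1]{kr}, the closest
antecedent of Proposition~\ref{prop.key}.
\end{remark}

\section{Proof of Theorem~\ref{thm.main}}

Let $V = W^r$ and $n = \dim(W)$. Suppose that $H \subsetneq K$ are stabilizer
subgroups for $V$, and that $\overline{X^{(H)}}$ is smooth at some point
of $X^{(K)}$. By (L1), \eqref{e.boundary} and Lemma~\ref{lem.intrinsic},
it is enough to derive a contradiction.

\smallskip
(a) Take $U = W^{r-n}$ and $M = W^n$. By Lemma~\ref{lem.copies}(a), $H$ and $K$
are stabilizer subgroups for both $U$ and $M$. Choose $w \in M^{\langle H \rangle}$.
By Proposition~\ref{prop.key}, $w$ has the same image in $M \catq G$
as $p(w) \in M^K$. This contradicts~\eqref{e.boundary}, applied to $M$.

\smallskip
(b) and (c) Take $U = W^{r-1}$ and $M = W$. By Lemma~\ref{lem.copies},
$H$ and $K$ are stabilizer subgroups for $U$.

In both cases $W$ has a non-degenerate $G$-invariant symmetric bilinear
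form $\beta$. In case (c) one can use the trace form $\tr(yz)$ of a faithful
representation of $G$. Indeed, this form is positive definite on the cocharacter
lattice of a maximal torus, so its radical meets the corresponding Cartan
subalgebra trivially. Being an ideal of the reductive Lie algebra $\fg$,
the radical is then zero.

The restriction of $\beta$ to $W^H$ is again non-degenerate, because $W^H$ is
orthogonal to each non-trivial irreducible $H$-submodule of $W$.
Apply Proposition~\ref{prop.key} to $f(w) = \beta(w, w)$ and polarize. We get
\[ \beta(w, w') = \beta(p(w), p(w')) \quad \text{for all $w, w' \in W^H$.} \]
So $p$ maps $W^H$ injectively into its subspace $W^K$, and $W^H = W^K$.
But then $K$ fixes every point of $V^{\langle H \rangle}$, which is impossible
since $K \supsetneq H$.
\qed

\section{Proof of Theorem~\ref{thm.sharp}}

Let $V = W^r$ with $r \ge \dim(W) + 2$. As before, suppose that $H \subsetneq K$
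are stabilizer subgroups and that $Y = \overline{X^{(H)}}$ is smooth at some point
of $X^{(K)}$. Then $Y$ is smooth at $x = \pi(v)$ for $v \in V^K$ in general
position, and the components of such a $v$ span $W^K$. The action of $\GL_r$ on
$V = W \otimes k^r$ commutes with $G$, so the induced action on $X$ preserves $Y$.
We may therefore assume that $v = (u, 0)$, where $u \in W^d$ is a basis of $W^K$.
Put $U = W^d$ and $M = W^{r-d}$, and grade $B = k[Y]$ by the degree in $M$.

We claim that $B_j \subset \fm_x^2$ for $j \ge 2$. It suffices to consider
$f \in B_j$ which is homogeneous in each copy of $W$. Since $r - d \ge 2$,
we can choose two copies of $W$ in $M$ in which $f$ has total degree at least two.
They give a new decomposition $V = W^{r-2} \oplus W^2$, with $v$ in the first
summand. By Lemma~\ref{lem.copies}(a), $H$ is a stabilizer subgroup for $W^{r-2}$.
Lemma~\ref{lem.square}, applied to the new decomposition, shows that
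$f \in \fm_x^2$, as claimed.

Lemma~\ref{lem.projection} now gives $\pi(u, w) = \pi(u, p(w)) \in \pi(V^K)$ for
all $w \in M^H$. Choose $w$ so that the components of $(u, w)$ span $W^H$.
Then $\pi(u, w) \in X^{(H)}$ by Lemma~\ref{lem.copies}(a),
contradicting~\eqref{e.boundary}.
\qed

\end{document}
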